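\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\begin{document}

\title{Coherency of free monoids from the universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right coherency of a monoid $S$ means that finite presentability passes from right $S$-acts to their finitely generated subacts; coherency asks for the same on both sides. Gould, Hartmann and Ru\v{s}kuc proved that free monoids are coherent. We give a short proof, directly from the definition, which uses one property of a free monoid: its letters may be made to act on a set in any way we please. The proof bounds the number of relations of the subact, and extends to all monoids defined by relations of the form $w=1$.
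\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:ip}

A monoid $S$ is {\em right coherent} if, whenever $A$ is a finitely presented right $S$-act, all finitely generated subacts of $A$ are finitely presented too. Using left acts instead gives {\em left coherency}, and a monoid with both properties is {\em coherent}. The condition has its origin in the model theory of Wheeler \cite{wheeler}, and is the counterpart for monoids of coherency for rings. In parallel with a theorem of Chase \cite{chase}, Gould \cite{gould} characterised it by two finiteness conditions on each finitely generated right congruence $\rho$ on $S$, one concerning intersections of monogenic subacts of $S/\rho$ and the other concerning annihilators of elements of $S/\rho$.

Free rings are coherent by a result of Choo, Lam and Luft \cite{choo}, and free commutative monoids are coherent by \cite{gould}. The corresponding question for free monoids, raised in \cite{gould}, was settled by Gould, Hartmann and Ru\v{s}kuc \cite{GHR}. This note gives a simpler proof of their theorem.

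\begin{Thm}[\cite{GHR}]\label{thm:main}
The free monoid $\Omega^*$ on an arbitrary set $\Omega$ is coherent.
\end{Thm}

We know of two earlier proofs. That of \cite{GHR} verifies Gould's two conditions: it cancels common suffixes along sequences of elementary transitions, factorises words into pieces of bounded length, and ends with an induction based on the pigeonhole principle. Gould and Hartmann \cite{GH} elaborate this method for free left ample monoids, from which the theorem follows by passing to a retract.

The argument in Section~\ref{sec:result} needs neither Gould's characterisation nor any analysis of words or transitions. Given a subact $B$ of $A$, we cut $B$ out of $A$ and put in its place the free act on the generators of $B$. Because $\Omega^*$ is free, the resulting set is again an act. The relations of $A$, evaluated in this new act, are then defining relations for $B$. Section~\ref{sec:comments} records what else the argument gives, and discusses related work.

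We fix some notation. Acts are right acts, and maps are written on the left. The free $S$-act on a set $X$ is $F(X)=\{xs:x\in X,\ s\in S\}$, a disjoint union of copies of $S$; every map from $X$ to an $S$-act extends uniquely to a morphism defined on $F(X)$. If $Y\subseteq X$, then $F(Y)$ is a subact of $F(X)$. A {\em presentation} of an act $A$ consists of a surjective morphism $\pi\colon F(X)\to A$ and a set $H$ of pairs, the {\em relations}, which generates the congruence
\[
\ker\pi=\{(u,v):\pi(u)=\pi(v)\}.
\]
It is {\em finite} if $X$ and $H$ are finite. As usual, any element $\pi(w)$ of $A$ can be adjoined to the generators at the cost of one relation: add a new symbol $y$ to $X$, put $\pi(y)=\pi(w)$, and add $(y,w)$ to $H$. The result is a presentation of $A$, since the new relation identifies each $ys$ with the element $ws$ of the original free act.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:result}

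Put $S=\Omega^*$. Reversal of words is an anti-automorphism of $S$, so we need only consider right coherency. Let $A$ be a finitely presented $S$-act and $B$ a finitely generated subact. Adjoining the generators of $B$ to those of $A$, we obtain a finite presentation $\pi\colon F(X)\to A$, with relations $H$, and a subset $Y\subseteq X$ such that $\pi(F(Y))=B$.

\begin{Def}\label{def:D}
Let $D$ be the disjoint union of the sets $F(Y)$ and $A\setminus B$. Let $\theta\colon D\to A$ be the map that agrees with $\pi$ on $F(Y)$ and is the identity on $A\setminus B$.
\end{Def}

Thus $\theta$ is surjective, and
\begin{equation}\label{eq:fibres}
\theta^{-1}(B)=F(Y),\qquad \theta^{-1}(a)=\{a\}\quad\text{for }a\in A\setminus B.
\end{equation}

\begin{Lem}\label{lem:act}
The action of $S$ on $F(Y)$ extends to an action on $D$ for which $\theta$ is a morphism.
\end{Lem}

\begin{proof}
For $a\in A\setminus B$ and a letter $\omega\in\Omega$, let $a\cdot\omega$ be any element of $\theta^{-1}(a\omega)$. Each letter now acts on all of $D$, and since $S$ is free on $\Omega$, this defines an action of $S$. The map $\theta$ respects the action of each letter, and therefore of each word.
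\end{proof}

\begin{Lem}\label{lem:rel}
The kernel $\kappa$ of the restriction $\pi\colon F(Y)\to B$ is generated by at most $|H|$ pairs.
\end{Lem}

\begin{proof}
For each $x\in X$ choose $\varphi(x)\in\theta^{-1}(\pi(x))$, taking $\varphi(x)=x$ when $x\in Y$. This defines a morphism $\varphi\colon F(X)\to D$ which satisfies $\theta\varphi=\pi$ and fixes $F(Y)$ pointwise.

If $(c,d)\in H$, then $\varphi(c)$ and $\varphi(d)$ have the same image $\pi(c)=\pi(d)$ under $\theta$. By \eqref{eq:fibres}, we have $(\varphi(c),\varphi(d))\in\kappa$ if this image lies in $B$, and $\varphi(c)=\varphi(d)$ if it does not. In particular, the congruence $\sigma$ on $F(Y)$ generated by
\[
\{(\varphi(c),\varphi(d)):(c,d)\in H,\ \pi(c)\in B\}
\]
is contained in $\kappa$.

For the reverse inclusion, extend $\sigma$ to $D$ by making each element of $A\setminus B$ a class on its own. This is a congruence on $D$, because $F(Y)$ is a subact. Hence
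\[
\{(u,v)\in F(X)\times F(X):\varphi(u)\mathrel{\sigma}\varphi(v)\}
\]
is a congruence on $F(X)$. By the previous paragraph it contains $H$, and so it contains $\ker\pi$. For $(u,v)\in\kappa$ we conclude that $u=\varphi(u)\mathrel{\sigma}\varphi(v)=v$. Thus $\kappa=\sigma$.
\end{proof}

Since $Y$ and $H$ are finite, Lemma~\ref{lem:rel} gives a finite presentation of $B$, and Theorem~\ref{thm:main} is proved.

\section{Comments}\label{sec:comments}

The proof keeps count of the relations. If $A$ is given by $r$ relations and $B$ by $k$ generators, then $|H|\leq r+k$ once these generators have been adjoined. So $B$ has a presentation on the given generators with at most $r+k$ relations, whatever the size of $\Omega$ and the lengths of the words involved.

In proving right coherency we used the freeness of $S$ only in Lemma~\ref{lem:act}, and that lemma holds more widely. A monoid is called {\em special} if it has a presentation $\langle\Omega\mid w_i=1\ (i\in I)\rangle$; here $\Omega$ and $I$ may be infinite.

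\begin{Thm}\label{thm:special}
Every special monoid is coherent.
\end{Thm}

\begin{proof}
The opposite of a special monoid is special, so it suffices to prove that $S=\langle\Omega\mid w_i=1\ (i\in I)\rangle$ is right coherent. Keep the notation of Section~\ref{sec:result}, with $A$, $B$, $F(X)$ and $F(Y)$ now acts over this $S$. Regarding them as $\Omega^*$-acts, the construction in Lemma~\ref{lem:act} makes $D$ an $\Omega^*$-act and $\theta$ an $\Omega^*$-morphism. Each $w_i$ fixes the $S$-act $F(Y)$ pointwise. For $a\in A\setminus B$ we have $\theta(a\cdot w_i)=aw_i=a$, whence $a\cdot w_i=a$ by \eqref{eq:fibres}. The action on $D$ therefore factors through $S$, and the proof of Lemma~\ref{lem:rel} applies unchanged.
\end{proof}

We are not aware of an earlier statement of Theorem~\ref{thm:special}. Besides free monoids, it covers groups and the bicyclic monoid, whose coherency is known by other methods (see \cite{gould} and \cite[Section~3]{DGHRZ}), and all free products of monoids of these three kinds. Lemma~\ref{lem:act} does not, however, hold for every coherent monoid. Let $S$ be the free commutative monoid on $s,t$, and take $A=S$ and $B=sS\cup tS$, with $Y=\{y,z\}$ mapping to $\{s,t\}$. In $D$ we would need $1\cdot s=y$ and $1\cdot t=z$, and hence $yt=zs$, which is false in $F(Y)$.

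Finally, we mention the sources of some related ideas. Transporting relations along a map that fixes the new generators, as in Lemma~\ref{lem:rel}, is the standard device behind changes of generators and Reidemeister--Schreier rewriting. Miller and Ru\v{s}kuc \cite[Section~6]{MR} give a presentation, in general infinite, for a subact over an arbitrary monoid, and show that over a finitely presented monoid finite presentability passes to subacts with finite complement. Bahturin and Olshanskii \cite{BO} apply Schreier's method to subacts of free acts over free monoids. Kozen \cite{kozen} describes finitely generated congruences on ground terms by finite partial automata; for finite $\Omega$, the unary case of his result is a structure theorem for finitely presented $\Omega^*$-acts. None of these results is used above. What the present proof adds is the act $D$: it turns the rewriting map $\varphi$ into a morphism defined on the whole of $F(X)$, so that each relation of $A$ has to be rewritten only once.

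\end{document}
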